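\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ms}{\mathscr}
\newcommand{\Xan}{X^{\rm an}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
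\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\SL}{SL}

\title[Fully Faithful Tropicalizations for All Valuations]
{Fully Faithful Tropicalizations of Curves for All Valuations at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropicalization of an algebraic curve depends on two choices: a map to a toric variety and a valuation on the ground field. We show that every smooth projective curve over an algebraically closed field has a single embedding whose tropicalization is fully faithful for all valuations. For a curve over $\ol\Q$, we construct a map to a toric threefold that is fully faithful at all primes. In contrast, the generic curve of genus $g$ needs ambient dimension at least $2g-1$.

As an application, every variety, in any characteristic, has a generically finite cover by a very affine variety whose initial degenerations are smooth and irreducible for all valuations.

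\bigskip
\noindent MSC: Primary: 14T20; Secondary: 14G22, 14H10, 11G30

\bigskip
\noindent Keywords: Tropical geometry, faithful tropicalization, extended skeleta, families of curves, initial degenerations
\end{abstract}
\maketitle

\section{Introduction}

Remove $\infty$ and finitely many further points $q_1,\dots,q_n$ from the projective line, and embed the rest in a torus by the functions $z-q_i$. Whichever valuation we put on the ground field, the resulting tropical line is an isometric copy of the tree that the punctures span in the Berkovich line. The tree changes with the valuation, but the coordinates do not have to.

In positive genus, the known constructions go the other way. One fixes a valuation, computes the skeleton, and then designs coordinates for that skeleton. This leads to the following question.

\begin{question}
Let $X$ be a smooth projective curve over an algebraically closed field $K$. Is there an embedding of $X$ into a toric variety whose tropicalization is fully faithful for every valuation on $K$?
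\end{question}

We show that there always is.

\subsection{One embedding for all valuations}
Recall that a map $\varphi$ from $X$ to a toric variety, together with a valuation, determines a completed extended skeleton $\Sigma(\varphi)\subset\Xan$ that surjects onto the tropical curve. The tropicalization is \emph{fully faithful} if this surjection is a bijective isometry. Valuations in this paper are real-valued and may be trivial.

\begin{alphatheorem}\label{ThmA}
Let $X$ be a smooth projective curve over an algebraically closed field $K$. There is a closed embedding of $X$ into a smooth projective toric variety whose tropicalization is fully faithful for every valuation on $K$. Any finite set of non-zero rational functions on $X$ can be included among the coordinates.
\end{alphatheorem}

The field $K$ is arbitrary, so Theorem~\ref{ThmA} is a statement about families. For instance, let $X$ be the generic curve of genus $g\ge2$. As the valuation varies, its minimal skeleton runs through all stable tropical curves of genus $g$ \cite{ACP}. One fixed list of functions on $X$ tropicalizes all of these degenerations fully faithfully.

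For a fixed valuation, Baker, Payne and Rabinoff \cite{BPR16} showed that any given finite skeleton can be mapped isometrically into a tropicalization. This was refined and generalized in \cite{BR,GRW,KY}. Full faithfulness asks for more, because $\Sigma(\varphi)$ grows with $\varphi$. Cheung, Fantini, Park and Ulirsch \cite{CFPU} obtained it for some curve with a prescribed skeleton. Jell \cite{J} obtained it for every Mumford curve, and Gunn and Jell \cite{GJ} did so in ambient dimension three. They list the case of other curves as open, and it is contained in Theorem~\ref{ThmA}. Explicit faithful embeddings, chosen according to the reduction type, are known for elliptic and hyperelliptic curves \cite{CM,Hel,MRS}.

Our method is different from these. We cannot place zeroes at convenient spots on a skeleton, since no skeleton has been fixed, and we must allow zeroes to collide as the curve degenerates. We therefore construct many functions at once, with many shared zeroes. A random matrix prescribes which function vanishes at which point. The main step is a dimension estimate (Proposition~\ref{prop:estimate}). It lets us choose the zeroes so that, for every valuation, only boundedly many of them fall into one disc. The bound does not depend on the size of the matrix, and a large random matrix separates every bounded set of points.

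\subsection{The ambient dimension}
Gunn and Jell \cite{GJ} asked for a fully faithful tropicalization in a toric variety of dimension three. Over number fields this can be achieved at all primes together.

\begin{alphatheorem}\label{ThmB}
Let $X$ be a smooth projective curve over $\ol\Q$. There is a morphism from $X$ to a smooth projective toric threefold whose tropicalization is fully faithful for every valuation on $\ol\Q$.
\end{alphatheorem}

The threefold depends on $X$. Dimension three is optimal, since skeleta need not be planar. Over larger fields there is a further obstruction, which no single skeleton detects.

\begin{alphatheorem}\label{ThmC}
Let $k\subset K$ be algebraically closed fields with $\trdeg K/k=t<\infty$. Let $X$ be a smooth projective curve over $K$ and let $D_0\subset X(K)$ be finite. Consider tuples of rational functions whose zeroes and poles include $D_0$, and whose tropicalization is injective on the associated open skeleton for every valuation on $K$ that is trivial on $k$.
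\begin{enumerate}
\item There is such a tuple of length $t+2$.
\item If $(X,D_0)$ is the geometric generic curve over $k$ of genus $g$ with $\nu$ marked points, where $2g-2+\nu>0$, then every such tuple has length at least $2g+\nu-1$.
\end{enumerate}
\end{alphatheorem}

For $g=0$ we have $t=\nu-3$, so the bound in (1) is sharp. For $\nu=0$ we see that the dimension in Theorem~\ref{ThmA} cannot be bounded independently of the genus. Part (1) asserts injectivity only; we do not control the stretching factors in dimension $t+2$.

\subsection{Varieties of higher dimension}
Tevelev \cite{Tev} asked whether every variety has a sch\"on very affine open subset, that is, one with smooth initial degenerations. Luxton and Qu \cite{LQ} proved this in characteristic zero. Because Theorem~\ref{ThmA} covers all valuations, it can be applied to a fibration in curves, in the manner of de Jong \cite{dJ}.

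\begin{alphatheorem}\label{ThmD}
Let $X$ be a variety over an algebraically closed field $K$. There is a closed subvariety $U$ of a torus and a dominant, generically finite morphism $U\to X$ such that, for every valuation on $K$, all non-empty initial degenerations of $U$ are smooth and irreducible.
\end{alphatheorem}

All tropical multiplicities of $U$ are then equal to one. Hence $U^{\rm an}\to\Trop(U)$ has a continuous section for every valuation \cite[Theorem~10.6]{GRW}. We do not know whether $U\to X$ can be taken to be birational when $\dim X\geq2$.

\subsection{Structure}
Section~\ref{sec:prelim} fixes notation and proves a lemma on Abel maps.

In Section~\ref{sec:core} we find functions that control the minimal skeleton for all valuations.

In Section~\ref{sec:construction} we choose our parameters and set up the space of admissible configurations of zeroes.

In Section~\ref{sec:collisions} we find a configuration with few collisions, and in Section~\ref{sec:injective} we deduce Theorem~\ref{ThmA}.

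Sections~\ref{sec:three}, \ref{sec:dimension} and \ref{sec:higher} prove Theorems~\ref{ThmB}, \ref{ThmC} and \ref{ThmD}.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral. The field $K$ is algebraically closed and carries no preferred valuation. We write $[N]=\{1,\dots,N\}$.

\subsection{Test fields}
A \emph{test field} for $K$ is an extension $\Omega$ of $K$ that is algebraically closed and complete for a non-trivial valuation $\val$. We denote its valuation ring by $\Omega^\circ$ and its residue field by $\wt\Omega$. Every valuation on $K$, including the trivial one, is induced by a test field. A statement holds \emph{for every valuation on $K$} if it holds after base change to every test field. The notions below are unchanged by extending $\Omega$, so we may assume that the value group is $\R$ when convenient.

We will use that every point of an integral Noetherian scheme is the center of a real valuation on its function field, and that real valuations extend to all field extensions.

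\subsection{Skeleta}
Let $X$ be a smooth projective curve of genus $g$ over $\Omega$. Let $D\subset X(\Omega)$ be finite and non-empty with $2g-2+|D|\ge0$, and put $U=X\setminus D$. The \emph{completed extended skeleton} $\Sigma(U)$ consists of the points of $\Xan$ with no neighborhood in $U^{\rm an}$ isomorphic to an open disc. The \emph{open skeleton} is $\mathring\Sigma(U)=\Sigma(U)\setminus D$. We use the following facts from \cite[Sections~3--5]{BPR13}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:discs} The components of $\Xan\setminus\Sigma(U)$ are open discs. The retraction $\tau_U$ sends each of them to its boundary point. Adding a point $p$ to $D$ adds the path $[\tau_U(p),p]$ to the skeleton.
\item\label{F:model} If $(X,D)$ is stable, then $\Sigma(U)$ is the dual graph of the stable model, with an infinite edge for each marked point. A point with smooth, unmarked reduction retracts to the vertex of its component. A point reducing to a node with \'etale local equation $uv=\pi$ retracts to the corresponding edge, at position $\val u\in(0,\val\pi)$. The same holds at a marked section with local equation $u$, with $\val u\in(0,\infty]$. Subdividing edges at type II points gives a semistable model with the same description. Its special fiber is obtained by inserting chains of rational curves.
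\item\label{F:slope} If $f$ is a unit on $U$, then $\val f$ factors through $\tau_U$. It is linear with integer slope on each edge, its outgoing slopes sum to zero at each point of $\mathring\Sigma(U)$, and its slope towards $p\in D$ is $\ord_pf$.
\item\label{F:zero} Let $B$ be a component of $\Xan\setminus\Sigma(U)$ with boundary point $z$, and let $f$ be a rational function without poles in $B$. If $f$ has no zero in $B$, then $\val f=\val f(z)$ on $B$. If it has a single, simple zero $p$, then $\val f(x)-\val f(z)$ is the length of $[z,x]\cap[z,p]$ for $x\in B$.
\end{enumerate}

The \emph{reduction} of $f$ at a type II point $x$ is the residue of $f/\lambda$ in $\wt{\ms H}(x)$, where $\lambda\in\Omega$ and $\val\lambda=\val f(x)$.

\subsection{Universally faithful tuples}
Let $f=(f_1,\dots,f_n)$ be a tuple of non-zero rational functions, not all constant. Let $D$ be the set of their zeroes and poles, put $U=X\setminus D$, and write $\trop_f=(\val f_1,\dots,\val f_n)$. We call $f$ \emph{totally faithful} if $\trop_f$ is injective on $\mathring\Sigma(U)$ and its slope vector along each edge is primitive. This says that $\trop_f$ is an isometry onto the tropical curve with its lattice metric. An extension of $f$ to a morphism from $X$ to a toric variety is \emph{fully faithful} if, in addition, the points of $D$ have distinct tropicalizations; see \cite[Section~2]{GJ}.

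\begin{definition}
A tuple of rational functions on a curve over $K$ is \emph{universally faithful} if it is totally faithful over every test field.
\end{definition}

\begin{lemma}\label{lem:toric}
A universally faithful tuple $f$ of length $n$ extends to a morphism $\varphi$ from $X$ to a smooth projective toric variety of dimension $n$ that is fully faithful for every valuation. If $U\to\Gm^n$ is a closed embedding, then so is $\varphi$.
\end{lemma}

\begin{proof}
For the trivial valuation on $K$, the skeleton is a star with one ray for each $p\in D$. Hence the vectors $\ord_pf\in\Z^n$ are primitive and pairwise distinct. Choose a smooth projective fan in which each of them spans a ray. The points of $D$ then map to distinct torus orbits, so their tropicalizations are distinct for every valuation. Since $\ord_pf$ is primitive, some monomial that is regular at $\varphi(p)$ pulls back to a uniformizer at $p$. This gives the last claim.
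\end{proof}

\subsection{Abel maps}\label{sec:abel}
Let $C$ be a connected projective nodal curve of arithmetic genus $g\geq1$ over an algebraically closed field $\kappa$. Choose smooth points $z_1,\dots,z_g\in C(\kappa)$ such that no non-zero section of $\omega_C$ vanishes at all of them. If $C$ is obtained from another nodal curve by inserting chains of rational curves, we choose the $z_l$ on the old components. This is possible because a section vanishing on the old components is a section of the dualizing sheaf of the chains, and so is zero.

Let $C_1,\dots,C_N$ be components of the smooth locus of $C$, with repetitions allowed, and let $c_1,\dots,c_N\in\Z^n$. Consider
\begin{equation}\label{eq:abel}
\alpha\colon Y=\prod_{i=1}^NC_i\longrightarrow\Pic(C)^n,\qquad y\longmapsto\sum_i c_i\otimes[y_i].
\end{equation}
Let $y$ be a point of $Y$ over an extension of $\kappa$. We call $G\subset[N]$ \emph{independent} for $y$ if $(y_i)_{i\in G}$ is generic over $\kappa$ in $\prod_{i\in G}C_i$. There is an independent set of size $\trdeg\kappa(y)/\kappa$.

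\begin{lemma}\label{lem:abel}
Let $G=G_1\sqcup\dots\sqcup G_g$ be independent for $y$, with $z_l\in C_i$ for all $i\in G_l$. Let $\rho_l$ be the rank over $\kappa$ of the vectors $c_i$, $i\in G_l$, and put $\rho=\sum_l\rho_l$.
\begin{enumerate}
\item The differential of $\alpha$ at $y$ has rank at least $\rho$.
\item If $\alpha(y)$ is $\kappa$-rational and $I\subset[N]\setminus G$, then
\[
\trdeg\kappa(y)/\kappa\le N-\rho-|I|+\trdeg\kappa(y_i:i\in I)/\kappa.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent spaces of $\Pic(C)$ are identified with $H^1(C,\mathcal O_C)=H^0(C,\omega_C)^\vee$. The derivative of $z\mapsto[z]$ is, up to a non-zero scalar, the evaluation ${\rm ev}_z$. Thus the derivative of $\alpha$ with respect to the coordinates in $G$ has columns $c_i\otimes{\rm ev}_{y_i}$, $i\in G$. It depends only on these coordinates, which are generic. Its rank is therefore at least its rank at the point where $y_i=z_l$ for all $i\in G_l$. That rank is $\rho$, because the ${\rm ev}_{z_l}$ form a basis. This proves (1).

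For (2), extend scalars to the algebraic closure of $\kappa(y_i:i\in I)$ and fix the coordinates in $I$. The other $N-|I|$ coordinates lie in a fiber, defined over this field, of a map whose differential has rank at least $\rho$ at $y$. That fiber has dimension at most $N-|I|-\rho$ at $y$.
\end{proof}

\section{Controlling the minimal skeleton}\label{sec:core}

In Sections~\ref{sec:core}--\ref{sec:collisions}, $X$ has genus $g\ge1$ and $K$ has finite transcendence degree $t$ over its prime field. Fix $p_0\in X(K)$. Over a test field we write $\Sigma_0=\Sigma(X\setminus\{p_0\})$, and $\tau$ for the retraction onto $\Sigma_0$.

The stack $\ol{\mathcal M}_{g,1}$ has a finite cover by a projective $\Z$-scheme; see \cite{Knu} and \cite[Th\'eor\`eme~16.6]{LMB}. Lift $(X,p_0)$ to a $K$-point of this cover, pair it with the point of $\Proj^t$ given by a transcendence basis of $K$, and take the closure in the product. We obtain an integral projective $\Z$-scheme $S$ whose function field has algebraic closure $K$. It carries a stable pointed curve $(\ms X,\sigma)$ with geometric generic fiber $(X,p_0)$. Each test field gives a morphism $\Spec\Omega^\circ\to S$, along which $\ms X$ pulls back to the stable model.

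\begin{proposition}\label{prop:core}
There is a finite set $H\subset K(X)^\times$ such that the following hold over every test field.
\begin{enumerate}
\item Let $x,y\in\Xan$ be different from the zeroes and poles of $H$. If $\val h(x)=\val h(y)$ for all $h\in H$, then $\tau(x)=\tau(y)$.
\item Near all but finitely many points of $\Sigma_0$, one of the functions $\val h$, $h\in H$, has slope $\pm1$.
\item At each type II point $x\in\Sigma_0$, the reductions of some subset of $H$ generate a normal $\wt\Omega$-algebra with fraction field $\wt{\ms H}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S^+$ be the normalization of $S$ in $K$. It is quasi-compact, and its local rings are strictly henselian with algebraically closed residue fields. The base change $\ms X^+$ is integral with function field $K(X)$. Every test field gives a morphism $\Spec\Omega^\circ\to S^+$. By a \emph{chart} we mean an affine open $\Spec A\subset\ms X^+$ lying over an affine open $\Spec R\subset S^+$. We use two kinds.

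A \emph{smooth chart} is smooth over $R$, has irreducible or empty geometric fibers, and comes with an equation $u\in A$ for $\sigma$. We allow $u=1$. Every point $\xi$ of the smooth locus lies in a smooth chart. Indeed, by Hensel's lemma there is a Zariski local section of the smooth locus through the component of the fiber that contains $\xi$. The components of the fibers of the smooth locus that meet this section form an open set \cite[15.6.5]{EGA}.

A \emph{nodal chart} contains at most one node of each geometric fiber and comes with elements $u',v'\in A$. We require that it has an \'etale cover that is \'etale over $\Spec R[u,v]/(uv-\pi)$ for some $\pi\in R$, and on which
\begin{equation}\label{eq:approx}
u'\equiv u,\qquad v'\equiv v\pmod{(u,v)^2}.
\end{equation}
Every node $\xi$ lies in a nodal chart. To see this, let $\mathcal O$ be the local ring of $S^+$ below $\xi$. The singular locus is finite and unramified over the base, so over $\mathcal O$ it is a disjoint union of closed subschemes of $\Spec\mathcal O$. This gives the first condition near $\xi$. It also shows that $B/I$ is a quotient of $\mathcal O$, where $B$ is the local ring at $\xi$ and $I$ is the ideal of the singular locus. Hence $B/I^2$ is strictly henselian, and it does not change when $B$ is replaced by the local ring of an \'etale neighborhood. On a suitable neighborhood there are coordinates $u,v$ as above, and $I=(u,v)$. We lift their classes to $u',v'\in B$ and shrink.

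By quasi-compactness, finitely many smooth charts cover the smooth locus and finitely many nodal charts cover the singular locus. Let $H$ consist of the distinguished functions $u$ or $u',v'$ of these charts, together with finitely many non-zero generators of each $A$ over $R$.

Now fix a test field, and consider the charts with $R\subset\Omega^\circ$. A point reduces into such a chart exactly when the generators have non-negative valuation there. So the points $x$ and $y$ in (1) reduce into the same charts.

Suppose that $x$ reduces into a smooth chart. Then $x$ and $y$ reduce to smooth points of the same component, and $\val u(x)=\val u(y)$. By \ref{F:model}, $\tau(x)=\tau(y)$.

Otherwise $x$ reduces to the node of a nodal chart. Any point reducing to a smooth point lies in a smooth chart, so $y$ reduces to the same node. Put $\lambda=\val\pi$, and let $a=\val u$ be the position on the edge. By \eqref{eq:approx},
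\[
\mu\coloneqq\min(\val u',\val v')=\min(a,\lambda-a),\qquad \min(\val u',2\mu)=\min(a,2\mu).
\]
If the second quantity equals $\mu$, then $a=\mu$. Otherwise $a=\lambda-\mu$. So $\val u'$ and $\val v'$ determine $a$, which proves (1).

Where $a\le\lambda/2$, the functions $u'$ and $u$ have the same valuation and the same reduction. Where $a\ge\lambda/2$, this is true of $v'$ and $v$. On the infinite edge we use the equation of $\sigma$. In each case a member of $H$ has slope $\pm1$, and its reduction generates the residue field. This proves (2), and (3) away from the vertices. At a vertex, take a smooth chart meeting the corresponding component. The non-zero residues of its generators generate the coordinate ring of a smooth dense open subset of that component.
\end{proof}

\section{The construction and its parameters}\label{sec:construction}

Fix a set $H$ as in Proposition~\ref{prop:core}, and let $E$ be the set of its zeroes and poles other than $p_0$. The points of $E$ add new branches to $\Sigma_0$, about which we know nothing. We will adjoin further points $p_1,\dots,p_N$ and functions $f_1,\dots,f_r$ that deal with all new branches, including their own.

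\subsection{The parameters}
Put $\delta=3(2g-1)$ and $\varepsilon=1/(2g\delta)$. Choose an integer $j$ with $2^{-j}\le\varepsilon/4$, and set
\[
m=gj+t+\delta+2.
\]
The number $m$ will bound the collisions. Only now do we choose a sufficiently large integer $r$, and we put
\[
\ell=r^2,\qquad N=\delta\ell.
\]
The line bundle $\omega_{\ms X/S}(\sigma)^{\otimes3}$ is relatively very ample of degree $\delta$. Let $\ms L$ be its $\ell$-th power. It has degree $N$ and no higher cohomology on the fibers \cite{Knu}.

\subsection{The matrix}
We need a matrix $(c_{ai})$ with entries in $\{0,1\}$, with rows indexed by $a\in[r]$ and columns by $i\in[N]\sqcup E$. For $i\in[N]$ write
\[
c_i=(1,c_{1i},\dots,c_{ri})\in\Z^{r+1}.
\]
We impose two conditions.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:sep} For every column and every set of at most $2(m+|E|)$ other columns, some row has entry $1$ in the former and $0$ in all of the latter.
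\item\label{M:rank} Over every field, any $\varepsilon N$ or more of the vectors $c_1,\dots,c_N$ span a subspace of codimension at most $j$, and any $3N/4$ or more span the whole space.
\end{enumerate}
Condition \ref{M:sep} says that the columns form a superimposed code \cite{KS}. For \ref{M:rank} we use Odlyzko's bound \cite{Odl} on the number of vertices of a cube in a subspace.

\begin{lemma}
For all large $r$ there is a matrix satisfying \ref{M:sep} and \ref{M:rank}.
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly, and put $m'=2(m+|E|)$. Condition \ref{M:sep} fails with probability at most $(N+|E|+1)^{m'+1}(1-2^{-m'-1})^r$, which tends to zero.

Fix a prime field and a set of at most $r+1$ indices in $[N]$. Condition on the corresponding vectors, and let $\gamma\ge1$ be the codimension of their span. The span meets the hyperplane $x_0=1$ in an affine space that projects injectively to some $r-\gamma$ coordinates. So each other $c_i$ lies in the span with probability at most $2^{-\gamma}$. By Hoeffding's inequality, the span contains more than $r+1+(2^{-\gamma}+\varepsilon/8)N$ of the $c_i$ with probability at most $\exp(-\varepsilon^2N/32)$.

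All minors have absolute value at most $(r+1)!$. Hence it suffices to consider $\Q$ and the fields $\mathbf F_p$ with $p\le(r+1)!$. The number of choices of field and indices is then $\exp(O(r\log r))$, whereas $N=\delta r^2$. So with probability tending to one, any set of the $c_i$ whose span has codimension $\gamma\geq1$ over some field has at most $(2^{-\gamma}+\varepsilon/4)N$ members. This implies \ref{M:rank}.
\end{proof}

\subsection{The configurations}
Fix such a matrix and let $w_a$ be the sum of row $a$. Consider the closed set of $p\in X^N$ satisfying
\begin{equation}\label{eq:relations}
\begin{gathered}
\mathcal O_X(p_1+\dots+p_N)\cong\ms L|_X,\\
\sum_{i\in[N]}c_{ai}\,p_i+\sum_{q\in E}c_{aq}\,q\sim w_a\,p_0\qquad(a\in[r]).
\end{gathered}
\end{equation}
It is a fiber of the map \eqref{eq:abel} for $C=X$ and the vectors $c_i$.

\begin{lemma}\label{lem:V}
This set is non-empty. Each component has dimension at least $N-(r+1)g$, and at its general point the $p_i$ are distinct and lie outside $E\cup\{p_0\}$.
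\end{lemma}

\begin{proof}
For large $r$, any $N-(r+1)g-2$ of the $c_i$ contain $g$ disjoint bases of $K^{r+1}$. This follows from \ref{M:rank} by removing one basis at a time. By Lemma~\ref{lem:abel}(1), $\alpha$ dominates a component of $\Pic(X)^{r+1}$. Being proper, it is surjective onto that component. This gives non-emptiness and the dimension bound.

Let $y$ be the generic point of a component of the fiber. If $y_i=y_{i'}$ with $i\neq i'$, take $I=\{i,i'\}$. If $y_i$ is $K$-rational, take $I=\{i\}$. In either case Lemma~\ref{lem:abel}(2) applies with $\rho=(r+1)g$. It bounds the dimension by $N-(r+1)g-1$, a contradiction.
\end{proof}

We fix a component $\ol V$, of dimension $d\ge N-(r+1)g$. Let $V\subset\ol V$ be the dense open subset where the $p_i$ are distinct and avoid $E\cup\{p_0\}$.

\section{Bounding collisions}\label{sec:collisions}

Call $p\in V(\Omega)$ \emph{crowded} if some component of $\Xan\setminus\Sigma_0$ contains $m+1$ of the $p_i$. We want a point of $V(K)$ that is not crowded over any test field.

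Let $P\to S$ be the projective bundle of lines in the direct image of $\ms L$. Its fibers have dimension $N-g$. A point $p\in\ol V$ determines, up to scaling, a section $s$ with divisor $\sum p_i$. This defines a finite morphism $\ol V\to P\times_S\Spec K$. Over a test field, $s$ has a reduction $\wt s\in P(\wt\Omega)$. We show that crowded points have very special reductions.

\begin{proposition}\label{prop:estimate}
Let $\Omega$ be a test field, and let $\kappa$ be the residue field of the induced valuation on $K$. If $p\in V(\Omega)$ is crowded, then
\[
\trdeg\kappa(\wt s)/\kappa\le N-(r+1)g-t-2.
\]
\end{proposition}

\begin{proof}
Suppose that the transcendence degree is at least $N-(r+1)g-t-1$. The field $\kappa$ is algebraically closed. Let $C$ be the stable reduction of $(X,p_0)$ over $\kappa$, and let $\wt p_i\in C(\wt\Omega)$ be the reduction of $p_i$. Put
\[
b=(r+1)g+t+1+\delta.
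\]
Note that $b$ grows linearly in $r$, while $\ell=r^2$.

\emph{Step 1: every component of $C$ carries many independent points.}
The sections of $\ms L|_C$ that vanish on a given component form a subspace of codimension at least $\ell+1$, since $\ms L$ is the $\ell$-th power of a very ample bundle. For large $r$ we have $\ell>rg+t$, so $\wt s$ vanishes on no component. Its lift to the model therefore defines a flat divisor, and the zeroes of $\wt s$ are exactly the $\wt p_i$.

Let $\kappa_1$ be the algebraic closure of $\kappa(\wt p_1,\dots,\wt p_N)$. On each component of the normalization of $C$, the divisor of $\wt s$ is $\kappa_1$-rational. So there $\wt s$ is a scalar multiple of a $\kappa_1$-rational section. As $C$ has at most $\delta$ components, we get $\trdeg\kappa_1/\kappa\ge N-b$.

Choose $G\subset[N]$ with $|G|\ge N-b$ such that the $\wt p_i$, $i\in G$, are independent generic points of components of $C$. They are distinct zeroes of $\wt s$, so a component contains at most as many of them as the degree of $\ms L$ on it. These degrees are at least $\ell$ and sum to $N$. Hence every component contains at least $\ell-b$ of these points.

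\emph{Step 2: the relations specialize to relations over $\kappa$.}
We may assume that $\Omega$ has value group $\R$. By Zorn's lemma there is a maximal field $\Omega_1$ between $K$ and $\Omega$ with residue field $\kappa$. It is algebraically closed and complete. Its value group is $\R$, because adjoining an element whose valuation lies outside a divisible value group does not change the residue field.

The points $\tau(p_i)$ are therefore of type II over $\Omega_1$. Subdividing $\Sigma_0$ at them gives a semistable model $\ms X'$ over $\Omega_1^\circ$, with special fiber $C'$ over $\kappa$. Each $p_i$ reduces to a point $y_i\in C_i(\wt\Omega)$, where $C_i$ is a component of the smooth locus of $C'$. Let $\alpha$ be the map \eqref{eq:abel} for these components and the vectors $c_i$. We claim that $\alpha(y)$ is $\kappa$-rational.

Choose $\Omega_1^\circ$-sections $p_i'$ of $\ms X'$ through $C_i$. The functor $\ms J=\Pic^0_{\ms X'/\Omega_1^\circ}$ is a smooth separated group scheme \cite[9.4, Theorem~1]{BLR}. The class $\sum c_i\otimes[p_i-p_i']$ has degree zero on every component, so it is an $\Omega^\circ$-point of $\ms J^{r+1}$. By \eqref{eq:relations}, its generic point is $\Omega_1$-rational. Its coordinates in an affine chart therefore lie in $\Omega^\circ\cap\Omega_1=\Omega_1^\circ$. Its reduction is thus $\kappa$-rational, which proves the claim.

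\emph{Step 3: counting dimensions.}
Since $p$ is crowded, there is a set $I$ of $m+1$ indices for which the $y_i$ coincide. Choose $z_1,\dots,z_g$ as in Section~\ref{sec:abel}, on components of $C'$ that come from $C$. By Step~1, each of these components contains at least $\ell-b-m-1$ points $y_i$ with $i\in G\setminus I$. So for large $r$ there are disjoint sets $G_1,\dots,G_g\subset G\setminus I$, each of size at least $\ell/(2g)=\varepsilon N$, with $z_l\in C_i$ for $i\in G_l$.

By \ref{M:rank}, Lemma~\ref{lem:abel}(2) applies with $\rho\ge g(r+1-j)$. It gives
\[
N-b\le|G|\le\trdeg\kappa(y)/\kappa\le N-g(r+1-j)-m.
\]
Hence $m\le gj+t+1+\delta$, which contradicts the definition of $m$. All lower bounds on $r$ used here are independent of $\Omega$ and $p$.
\end{proof}

\begin{proposition}\label{prop:point}
There is a point $p\in V(K)$ that is not crowded over any test field.
\end{proposition}

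\begin{proof}
Let $\ol M_{g,N+1}$ be the coarse moduli scheme over $\Z$, with markings $p_0,\dots,p_N$. Let $\Delta$ be the closed locus of curves with a node that cuts off a subcurve of genus zero carrying at least $m+1$ markings, but not $p_0$. By \ref{F:discs} and \ref{F:model}, a point $p\in V(\Omega)$ is crowded exactly when the stable reduction of $(X,p_0,\dots,p_N)$ lies in $\Delta$.

Let $\ms V$ be the closure of the image of $V$ in $P\times_\Z\ol M_{g,N+1}$. Let $\ms B\subset P$ be the image of $\ms V\cap(P\times\Delta)$, which is closed. We claim that $\dim\ms B<d$.

A point of $\ms V\cap(P\times\Delta)$ is the center of a valuation on $K(V)$. This valuation gives a test field over which the generic point of $V$ is crowded. The field $\kappa$ in Proposition~\ref{prop:estimate} has transcendence degree at most $t$ over its prime field. By that proposition, the residue field of every point of $\ms B$ has transcendence degree at most $d-2$ over its prime field. Since $\ms B$ is of finite type over $\Z$, the claim follows.

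Embed $P$ in a projective space over $\Z$. Any finite set of points of that space is avoided by a hypersurface. We can therefore choose forms $F_1,\dots,F_d$ of positive degree such that $F_i$ vanishes on no component of the zero set of $F_1,\dots,F_{i-1}$, either in $\ms B$ or in $\ol V\setminus V$. Both sets have dimension less than $d$, so the forms have no common zero on either.

On the other hand, the forms pull back to sections of ample bundles on the projective $d$-dimensional variety $\ol V$. So they have a common zero $p\in\ol V(K)$, and $p$ lies in $V$. Over any test field the reduction of $p$ in $P$ is again a common zero. It therefore avoids $\ms B$, and $p$ is not crowded.
\end{proof}

\section{Injectivity}\label{sec:injective}

The \emph{initial degenerations} of a closed subvariety $U\subset\Gm^n$ over a test field with value group $\R$ are the special fibers of the closures of the translates $\lambda^{-1}U$, $\lambda\in(\Omega^\times)^n$, in the torus over $\Omega^\circ$. Together with Lemma~\ref{lem:toric}, the next theorem proves Theorem~\ref{ThmA}.

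\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective curve over $K$. Every finite subset of $K(X)^\times$ is contained in a universally faithful tuple that defines a closed embedding $U\to\Gm^n$. The tuple can be chosen so that, over every test field, the non-empty initial degenerations of $U$ are smooth and irreducible.
\end{theorem}

\begin{proof}
We may replace $K$ by an algebraically closed subfield of finite transcendence degree over which the data are defined. Assume first that $g\ge1$.

Choose $H$ as in Proposition~\ref{prop:core}, enlarged to contain the given functions and generators of the coordinate ring of $X\setminus\{p_0\}$. Take $p$ as in Proposition~\ref{prop:point}. By \eqref{eq:relations} there are functions $f_1,\dots,f_r$ with
\[
\operatorname{div}f_a=\sum_{i\in[N]}c_{ai}\,p_i+\sum_{q\in E}c_{aq}\,q-w_a\,p_0.
\]
Our tuple $f$ consists of $H$ and $f_1,\dots,f_r$. By \ref{M:sep}, its set of zeroes and poles is $D=E\cup\{p_0,\dots,p_N\}$. The map $U\to\Gm^n$ is an immersion that extends to no point of $D$, so it is a closed embedding.

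Fix a test field with value group $\R$. Each component of $\Xan\setminus\Sigma_0$ contains at most $m+|E|$ points of $D$, and does not contain $p_0$. So \ref{M:sep} gives the following.
\begin{itemize}
\item[$(*)$] Let $B,B'$ be components of $\Xan\setminus\Sigma_0$, possibly equal, and let $q\in D\cap B$. Then some $f_a$ has a simple zero at $q$ and no other zero or pole in $B\cup B'$.
\end{itemize}

\emph{Injectivity.} Suppose that distinct points $x,y\in\mathring\Sigma(U)$ have the same tropicalization. By Proposition~\ref{prop:core}(1), they retract to the same point $z\in\Sigma_0$. After swapping them, we may assume that $x\notin[z,y]$. By \ref{F:discs}, $x$ lies in a disc $B$, on the path from $z$ to some $q\in D\cap B$. Let $B'$ be the disc containing $y$, or $B'=B$ if $y=z$. Take $f_a$ as in $(*)$. By \ref{F:zero}, $\val f_a(x)-\val f_a(z)$ is the length of $[z,x]$, and $\val f_a(y)-\val f_a(z)$ is strictly smaller. This is a contradiction.

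\emph{Stretching factors.} On edges contained in $\Sigma_0$, the slope vector is primitive by Proposition~\ref{prop:core}(2). Any other edge lies on a path $[\tau(q),q]$ with $q\in D$, along which a function from $(*)$ has slope $1$. Thus $f$ is totally faithful.

\emph{Initial degenerations.} Let $x\in\mathring\Sigma(U)$, and rescale the coordinates so that $\trop_f(x)=0$. By injectivity, the affinoid $\trop_f^{-1}(0)$ equals $\tau_U^{-1}(x)$. Let $\mathcal A$ be its algebra. By \ref{F:model}, its reduction $\wt{\mathcal A}=\mathcal A^\circ\otimes\wt\Omega$ is the ring of a smooth irreducible affine curve with function field $\wt{\ms H}(x)$. Let $\mathcal A_0\subset\mathcal A^\circ$ be the completed coordinate ring of the closure of $U$. Then $\mathcal A^\circ$ is finite over $\mathcal A_0$ \cite[Section~4]{BPR16}.

The image of $\mathcal A_0$ in $\wt{\mathcal A}$ contains a finitely generated normal algebra with fraction field $\wt{\ms H}(x)$. For $x\in\Sigma_0$ this is Proposition~\ref{prop:core}(3). For $x\notin\Sigma_0$, a function from $(*)$ is a coordinate on the disc containing $x$, and its reduction generates $\wt{\ms H}(x)$. A ring between a Dedekind domain and its fraction field is normal. So the image is normal, and hence equal to $\wt{\mathcal A}$. By Nakayama's lemma $\mathcal A_0=\mathcal A^\circ$. The initial degeneration is therefore $\Spec\wt{\mathcal A}$.

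Finally let $X=\Proj^1$. Let $D$ consist of $0$, $\infty$ and the zeroes and poles of the given functions, and adjoin $z-q$ for all $q\in D\setminus\{\infty\}$. The skeleton is the union of the paths $[\infty,q]$. Along such a path, $z-q$ has slope $1$ and its reduction generates the residue field, while $\val(z-q)$ is constant on branches leaving the path. The three arguments above now apply with these functions.
\end{proof}

\section{Three functions over number fields}\label{sec:three}

Over a number field we can prescribe the tropical curve at the finitely many bad primes and avoid all collisions at the others. The tool is Moret-Bailly's form of Rumely's local-global principle \cite{Rum}.

\begin{theorem}[{\cite[Th\'eor\`eme~1.3]{MB}}]\label{thm:MB}
Let $F$ be a number field, $T$ a finite set of finite places, and $R$ the ring of $T$-integers. Let $\ms V\to\Spec R$ be smooth, separated, surjective and of finite type, with geometrically irreducible generic fiber. For $v\in T$ let $L_v/F_v$ be finite and Galois, and let $W_v\subset\ms V(L_v)$ be non-empty, open and Galois stable. Then $\ms V$ has a point over the integral closure of $R$ in $\ol\Q$ that is sent into $W_v$ by every $F$-embedding $\ol\Q\to\ol F_v$, for every $v\in T$.
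\end{theorem}

For $\Proj^1$ the tuple $(z,1,1)$ is universally faithful, so let $g\ge1$. Descend $X$ to a number field $F$. Choose a non-empty $T$ such that $X$ has a smooth proper model $\ms X$ over $R$. For $v\in T$ let $\Gamma_v$ be the finite skeleton of a semistable model over $\CC_v$. We normalize the valuation so that its edge lengths are rational.

\subsection{The tropical curves}

\begin{lemma}\label{lem:pictures}
There are distinct primitive vectors $u_1,\dots,u_N\in\Z^3$ with sum zero that have the following property. For each $v\in T$ one can attach $N$ rays to $\Gamma_v$ at rational points and map the resulting graph injectively to $\R^3$ by a piecewise linear map $\Phi_v$, such that:
\begin{enumerate}
\item the break points are rational, all slope vectors are primitive, and the slope on the $i$-th ray is $u_i$;
\item the outgoing slopes sum to zero at every point;
\item at each vertex of $\Gamma_v$, the slopes of the attached rays include $4g+2$ disjoint bases of $\Z^3$.
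\end{enumerate}
\end{lemma}

\begin{proof}
We first treat one graph. Subdivide it so that it is simple, and place its vertices at rational points of $\R^3$ in general position. After scaling down, the chords have smaller lattice length than the corresponding edges. We lengthen them by zigzags, as in \cite{CDMY}. Namely, replace $n$ disjoint pieces in the middle of a chord by the other three sides of parallelograms of lattice height $h$. This adds $2nh$ to the length. For large $n$, the required $h$ is small enough that no crossings occur.

We now attach rays, one vertex or break point at a time. A new ray is non-parallel to the earlier rays, and meets the earlier part of the picture only at its starting point, provided that its direction avoids finitely many planes. Since $\SL_3(\Z)$ is Zariski dense in $\SL_3$, we can attach the bases required by (3). It remains to attach rays with a prescribed sum $w$. If $w\ne0$, choose coordinates with $w=(0,0,c)$. For $u=(x,y,z)$ with $\gcd(x,y)=1$, the vectors $u$ and $w-u$ are primitive and not parallel. Such $u$ are Zariski dense, so both vectors can be made to avoid the forbidden planes.

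Let $A_v$ be the resulting set of ray directions for $\Gamma_v$. It has sum zero by (2). Transform the $v$-th picture by some $\gamma_v\in\SL_3(\Z)$. At one of its vertices, attach further rays with directions $\gamma_{v'}A_{v'}$ for all $v'\ne v$. This preserves (2). The directions are distinct and the maps remain injective if, for $v'\ne v$, the vectors in $\gamma_v^{-1}\gamma_{v'}A_{v'}$ avoid finitely many fixed planes. Zariski density gives such $\gamma_v$.
\end{proof}

\subsection{Lifting}

\begin{lemma}\label{lem:fibers}
In \eqref{eq:abel} take $c_i=u_i$. Assume that, for each $l$, the $u_i$ with $z_l\in C_i$ include $4g+2$ disjoint bases of $\Z^3$. Then $\alpha$ is surjective onto a component of $\Pic(C)^3$. Each closed fiber has pure dimension $N-3g$, and $\alpha$ is smooth at its points of codimension at most one. At the generic points of the fiber, the coordinates are pairwise distinct.
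\end{lemma}

\begin{proof}
Split the indices into two sets, each containing $g$ of the bases on each of these components. Then $\alpha$ is the sum of two maps in separate variables, and both are dominant onto components by Lemma~\ref{lem:abel}(1). In a connected algebraic group, the sum of two dense open sets is everything. So $\alpha$ is surjective.

Let $y$ be a point of a closed fiber with transcendence degree at least $N-3g-1$. A maximal independent set omits at most $3g+1$ indices, so it contains $g$ of the bases on each of the components. By Lemma~\ref{lem:abel}(1), $\alpha$ is smooth at $y$. As all components of the fiber have dimension at least $N-3g$, this gives the second claim. At a generic point we omit only $3g$ indices and may discard any two more. Lemma~\ref{lem:abel}(2) then shows that no two coordinates agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Define $\alpha\colon\ms X^N\to(\Pic^0_{\ms X/R})^3$ by $\alpha(p)=\sum u_i\otimes[p_i]$. Let $\ms V\subset\alpha^{-1}(0)$ be the open subscheme where $\alpha$ is smooth and the coordinates are distinct. By Lemma~\ref{lem:fibers}, it is smooth and surjective over $R$. A point $p$ of $\ms V$ over an algebraically closed field determines three functions $f_p$, up to scaling, with $\ord_{p_i}f_p=u_i$ and no other zeroes or poles.

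We check geometric irreducibility over $\CC$. By Lemma~\ref{lem:fibers}, $\alpha$ is flat, and its fibers are local complete intersections that are regular in codimension one. They are therefore normal. In particular the finite part of the Stein factorization of $\alpha$ is \'etale \cite[X.1.2]{SGA}. The $u_i$ generate $\Z^3$, and $X$ has the same first homology as its Jacobian, so $\alpha$ is surjective on fundamental groups. The \'etale cover is hence trivial. The fibers are connected and normal, and so irreducible.

Next let $v\in T$. Subdivide $\Gamma_v$ at the break points and at the starting points of the rays. Let $\ms X_v$ be the corresponding semistable model over $\CC_v^\circ$, and put $\ms J=\Pic^0_{\ms X_v/\CC_v^\circ}$. Let $C_i$ be the smooth part of the component at which the $i$-th ray starts, and choose a section $p_i'$ through $C_i$. The coordinates of $\Phi_v$ define vertical Cartier divisors. By Lemma~\ref{lem:pictures}(2), these cancel the degrees of $\sum u_i\otimes p_i'$ on the components. So the class of $\sum u_i\otimes p_i'$ on the generic fiber extends to a point $\beta\in\ms J^3(\CC_v^\circ)$.

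The formula $p\mapsto\beta+\sum u_i\otimes[p_i-p_i']$ now extends $\alpha$ from the generic fiber to $Y=\prod C_i$, with values in $\ms J^3$. On $Y$ it is a translate of \eqref{eq:abel}. By Lemma~\ref{lem:fibers}, some closed point $y\in Y$ with distinct coordinates maps to zero and is a smooth point of this map. By Hensel's lemma, the points of $\ms V(\CC_v)$ reducing to $y$ form a non-empty open set.

For $p$ in this set, the paths from $\Gamma_v$ to the $p_i$ lie in distinct discs. So $\Gamma_v$ together with these paths is the graph of Lemma~\ref{lem:pictures}, and it contains the skeleton of $f_p$. By \ref{F:slope}, the difference $\trop_{f_p}-\Phi_v$ is constant on the rays and harmonic on $\Gamma_v$. It is therefore constant, and $f_p$ is totally faithful.

Since $\ms V$ is smooth and $\ol F_v$ is dense in $\CC_v$, our open set has a point over a finite Galois extension $L_v$ of $F_v$. Let $W_v$ be the union of the Galois conjugates of its set of $L_v$-points. Conjugation preserves total faithfulness.

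Let $p$ be a point given by Theorem~\ref{thm:MB}. Then $f_p$ is totally faithful for every valuation above $T$. For any other valuation, including the trivial one, $X$ has good reduction and the $p_i$ have distinct reductions. The skeleton is then a star whose rays have the distinct primitive slopes $u_i$. Hence $f_p$ is universally faithful, and Lemma~\ref{lem:toric} finishes the proof.
\end{proof}

\section{The ambient dimension in families}\label{sec:dimension}

In this section all valuations are trivial on $k$. Both parts of Theorem~\ref{ThmC} come from the map $(x,y)\mapsto f(x)/f(y)$, viewed as a map to the torus over $k$.

\begin{proof}[Proof of Theorem~\ref{ThmC}(1)]
By Theorem~\ref{thm:main}, there is a universally faithful tuple $f$, say of length $n$, whose zeroes and poles include $D_0$. We may assume that $n\ge t+2$. Let $W$ be the closure of the image of
\[
U\times_KU\longrightarrow\mathbf G_{m,k}^n,\qquad(x,y)\longmapsto f(x)/f(y).
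\]
Then $\dim W\le t+2$. By \cite{BG}, the tropicalization of $W$ is a finite union of cones of dimension at most $t+2$. Any two points $x,y\in U^{\rm an}$ lift to rational points over a larger test field. So $\Trop(W)$ contains $\trop_f(x)-\trop_f(y)$, for all $x,y$ and all valuations.

Choose a linear map $\Z^n\to\Z^{t+2}$ that is injective on the span of each cone. It is injective on $\trop_f(U^{\rm an})$ for every valuation. In particular it kills none of the vectors $\ord_pf$, $p\in D$. The corresponding $t+2$ monomials in $f$ therefore have the same zeroes and poles as $f$, and hence the same skeleton. Their tropicalization is injective on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}(2)]
Let $f$ be a tuple of length $n$ as in the statement. Let $W\subset\ol M_{g,\nu+2}\times_k\Gm^n$ be the closure of the image of the generic point $(x,y)$ of $X\times_KX$ under
\[
(x,y)\longmapsto\bigl((X,D_0,x,y),\,f(x)/f(y)\bigr).
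\]
The \emph{core} of the dual graph of a curve in $\ol M_{g,\nu+2}$ is the smallest connected subgraph containing the cycles, the vertices of positive genus and the first $\nu$ legs.

We claim that, at every point of $W$, the legs $x$ and $y$ retract to the same vertex of the core. Such a point is the center of a valuation on the function field of $X\times_KX$. This gives a test field and points $x,y\in U(\Omega)$. Since the center lies over the torus, $\trop_f(x)=\trop_f(y)$. By injectivity, $x$ and $y$ have the same retraction to $\Sigma(U)$. They therefore have the same retraction to $\Sigma(X\setminus D_0)$, which is the core.

Put $e=2g+\nu$. Consider stable rational curves with markings $a_1,\dots,a_e,x,y$. Gluing $2g$ of the $a_i$ in pairs gives a finite map $\xi\colon\ol M_{0,e+2}\to\ol M_{g,\nu+2}$. Choose a valuation on $K$ for which $(X,D_0)$ reduces to the generic irreducible rational curve with $g$ nodes and $\nu$ markings. Choose $x,y\in X(\Omega)$ whose reductions are independent generic points over the residue field of $K$. They retract to the same vertex of $\Sigma(U)$, so $\trop_f(x)=\trop_f(y)$. This shows that $W$ has a point above the generic point of the image of $\xi$.

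Hence the preimage of $W$ in $\ol M_{0,e+2}\times\Gm^n$ has a component $Z$ that dominates the first factor. Normalize the coordinate $z$ on the rational curve by $z(x)=0$, $z(y)=\infty$ and $z(a_1)=1$. The cross-ratios $z(a_2),\dots,z(a_e)$ are morphisms $Z\to\Proj^1$, and they are algebraically independent over $k$.

If $z(a_i)=\infty$ at a point of $Z$, then one edge of the dual tree separates both $x$ from $y$ and $a_1$ from $a_i$. The legs $x$ and $y$ then retract to different vertices of the core, contrary to the claim. So the $e-1$ cross-ratios are regular functions on $Z$. Since $Z$ is proper over $\Gm^n$, they are integral over the coordinate ring of $\Gm^n$. Thus $e-1\le n$.
\end{proof}

\section{Varieties of higher dimension}\label{sec:higher}

Call a closed subvariety of a torus over $K$ \emph{good} if, over every test field, its non-empty initial degenerations are smooth and irreducible. We use the Hilbert scheme to spread out a good curve, following an idea from \cite{Tev}.

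\begin{proposition}\label{prop:higher}
Let $L/K$ be an algebraically closed extension of transcendence degree $d$. Every finite set $A\subset L^\times$ is contained in a tuple in $L^\times$ whose Zariski closure in the torus over $K$ is good and has dimension $d$.
\end{proposition}

\begin{proof}
The case $d=0$ is clear. For $d>0$ choose an algebraically closed intermediate field $K'$ of transcendence degree $d-1$. Then $A$ lies in the function field of a curve over $K'$ inside $L$. By Theorem~\ref{thm:main}, $A$ is contained in a tuple $f$ whose closure over $K'$ is a good curve $U'\subset\Gm^n$.

The closure of $U'$ in $\Proj^n$ is a $K'$-point of a Hilbert scheme. We give that scheme its Pl\"ucker embedding, on which $\Gm^n$ acts diagonally. By induction, the non-zero Pl\"ucker coordinates of this point are contained in a tuple $e$ in $K'^\times$ whose closure $B$ over $K$ is good of dimension $d-1$. These coordinates define a morphism from $B$ to the Hilbert scheme. Pulling back the universal family and intersecting with the torus gives a closed subscheme $U\subset B\times\Gm^n$. It is flat over $B$, with geometric generic fiber $U'$. So $U$ is integral of dimension $d$, and it is the closure of $(e,f)$.

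To see that $U$ is good, fix a test field and rescale $e$ and $f$ by elements of $\Omega^\times$. Let $\ms B$ be the closure of the rescaled $B$ over $\Omega^\circ$. The non-zero Pl\"ucker coordinates of the rescaled family have the form $\lambda_ie_i$ with $\lambda_i\in\Omega^\times$, and we may normalize them so that $\min\val\lambda_i=0$. The $e_i$ are units on $\ms B$, so the morphism to the Hilbert scheme extends to $\ms B$. We obtain a closed subscheme $\ms U\subset\ms B\times\Gm^n$ that is flat over $\ms B$, and hence over $\Omega^\circ$. It is therefore the closure of the rescaled $U$. In particular, the initial degeneration $\wt{\ms U}$ is flat over the initial degeneration $\wt{\ms B}$.

Let $b$ be a closed point of $\wt{\ms B}$. Its preimage under reduction is a non-empty open subset of $B^{\rm an}$, so it contains a point above the generic point of $B$. This point gives a test field $\Omega'$ for $K'$ and a morphism $\Spec\Omega'^\circ\to\ms B$ with center $b$. The pullback of $\ms U$ is flat, and its generic fiber is a translate of $U'$. So the fiber of $\wt{\ms U}$ over $b$ becomes an initial degeneration of $U'$ after a field extension. Since $U'$ is good, this fiber is empty, or smooth and irreducible.

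Thus $\wt{\ms U}\to\wt{\ms B}$ is smooth, and in particular open, and its non-empty closed fibers are irreducible. Since $B$ is good, $\wt{\ms U}$ is smooth and irreducible whenever it is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Apply Proposition~\ref{prop:higher} to an algebraic closure of $K(X)$, with $A$ a set of non-zero generators of the coordinate ring of a dense affine open subset of $X$. Projection to the coordinates in $A$ gives the morphism $U\to X$.
\end{proof}

\begin{thebibliography}{CDMY16}

\bibitem[ACP15]{ACP}
D.~Abramovich, L.~Caporaso, and S.~Payne.
The tropicalization of the moduli space of curves.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 765--809.

\bibitem[BG84]{BG}
R.~Bieri and J.~R.~J. Groves.
The geometry of the set of characters induced by valuations.
{\em J. Reine Angew. Math.} 347 (1984), 168--195.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
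{\em N\'eron models}. Springer, 1990.

\bibitem[BPR13]{BPR13}
M.~Baker, S.~Payne, and J.~Rabinoff.
On the structure of non-Archimedean analytic curves.
{\em Contemp. Math.} 605 (2013), 93--121.

\bibitem[BPR16]{BPR16}
M.~Baker, S.~Payne, and J.~Rabinoff.
Nonarchimedean geometry, tropicalization, and metrics on curves.
{\em Algebr. Geom.} 3 (2016), 63--105.

\bibitem[BR15]{BR}
M.~Baker and J.~Rabinoff.
The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves.
{\em Int. Math. Res. Not.} (2015), 7436--7472.

\bibitem[CDMY16]{CDMY}
D.~Cartwright, A.~Dudzik, M.~Manjunath, and Y.~Yao.
Embeddings and immersions of tropical curves.
{\em Collect. Math.} 67 (2016), 1--19.

\bibitem[CFPU16]{CFPU}
M.-W. Cheung, L.~Fantini, J.~Park, and M.~Ulirsch.
Faithful realizability of tropical curves.
{\em Int. Math. Res. Not.} (2016), 4706--4727.

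\bibitem[CM18]{CM}
M.~A. Cueto and H.~Markwig.
Tropical geometry of genus two curves. arXiv:1801.00378.

\bibitem[dJ96]{dJ}
A.~J. de~Jong.
Smoothness, semi-stability and alterations.
{\em Publ. Math. IH\'ES} 83 (1996), 51--93.

\bibitem[EGA]{EGA}
A.~Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
{\em Publ. Math. IH\'ES} 28 (1966).

\bibitem[GJ19]{GJ}
T.~Gunn and P.~Jell.
Construction of fully faithful tropicalizations for curves in ambient dimension 3. arXiv:1912.02648.

\bibitem[GRW16]{GRW}
W.~Gubler, J.~Rabinoff, and A.~Werner.
Skeletons and tropicalizations.
{\em Adv. Math.} 294 (2016), 150--215.

\bibitem[Hel18]{Hel}
P.~A. Helminck.
Faithful tropicalizations of elliptic curves using minimal models and inflection points. arXiv:1809.09892.

\bibitem[Jel20]{J}
P.~Jell.
Constructing smooth and fully faithful tropicalizations for Mumford curves.
{\em Selecta Math.} 26 (2020), Paper No.~60.

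\bibitem[Knu83]{Knu}
F.~Knudsen.
The projectivity of the moduli space of stable curves, II and III.
{\em Math. Scand.} 52 (1983), 161--212.

\bibitem[KS64]{KS}
W.~Kautz and R.~Singleton.
Nonrandom binary superimposed codes.
{\em IEEE Trans. Inform. Theory} 10 (1964), 363--377.

\bibitem[KY16]{KY}
S.~Kawaguchi and K.~Yamaki.
Effective faithful tropicalizations associated to linear systems on curves. arXiv:1612.01098.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly.
{\em Champs alg\'ebriques}. Springer, 2000.

\bibitem[LQ09]{LQ}
M.~Luxton and Z.~Qu.
On tropical compactifications. arXiv:0902.2009.

\bibitem[MB89]{MB}
L.~Moret-Bailly.
Groupes de Picard et probl\`emes de Skolem. II.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} 22 (1989), 181--194.

\bibitem[MRS23]{MRS}
H.~Markwig, L.~Ristau, and V.~Schleis.
Faithful tropicalization of hyperelliptic curves. arXiv:2310.02947.

\bibitem[Odl88]{Odl}
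A.~M. Odlyzko.
On subspaces spanned by random selections of $\pm1$ vectors.
{\em J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem[Rum86]{Rum}
R.~Rumely.
Arithmetic over the ring of all algebraic integers.
{\em J. Reine Angew. Math.} 368 (1986), 127--133.

\bibitem[SGA1]{SGA}
A.~Grothendieck.
{\em Rev\^etements \'etales et groupe fondamental}.
Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Tev07]{Tev}
J.~Tevelev.
Compactifications of subvarieties of tori.
{\em Amer. J. Math.} 129 (2007), 1087--1104.

\end{thebibliography}
\end{document}
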